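\documentclass[12pt,aps,onecolumn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Classification of integrable Euler-Calogero-Sutherland models
with an arbitrary number of spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free motion on $GL(n,\mathbb R)$ is known to reduce to an
Euler-Calogero-Sutherland model with two spins. We consider $n\ge3$ particles
with any number of $so(n)$ spins and an arbitrary even meromorphic pair
interaction quadratic in the spins, and find all cases in which $\sum p_i^3$
extends to an integral of motion. The particles then interact through at most
one, two or four total spins, according as the potential is rational, hyperbolic
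or elliptic, and the coupling constant is fixed. If the potential has a limit at
infinity or is doubly periodic, the same list follows from the existence of one
additional integral of any degree whose spinless part depends only on the
momenta. Every model in the list has $n$ commuting integrals, and the four-spin
model is Liouville integrable on generic orbits.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a system of $n\ge3$ particles on a line with $N$
internal variables, the antisymmetric $n\times n$ matrices $S^1,\dots,S^N$. Its
Hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_{i=1}^n p_i^2+\frac12\sum_{i<j}\sum_{a,b=1}^N
V_{ab}(x_{ij})\,S^a_{ij}S^b_{ij}\,,\qquad x_{ij}=x_i-x_j\,,
\end{equation}
and the nonzero Poisson brackets are
\begin{equation}\label{PB}
\{x_i,p_j\}=\delta_{ij}\,,\qquad
\{S^a_{ij},S^a_{kl}\}=\delta_{jk}S^a_{il}+\delta_{il}S^a_{jk}
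-\delta_{ik}S^a_{jl}-\delta_{jl}S^a_{ik}\,.
\end{equation}
We assume only that the symmetric matrix $V(x)$ is even, meromorphic near $x=0$
and not constant. Complex values are allowed.

The Euler-Calogero-Sutherland model \cite{GH,W} has $N=1$. Khvedelidze and
Mladenov \cite{KM} obtained an integrable model with $N=2$ from the geodesic
motion on $GL(3,\mathbb R)$. With positions doubled and momenta halved relative
to \cite{KM}, it reads
\begin{equation}\label{H2}
H=\frac12\sum_i p_i^2+\frac1{16}\sum_{i<j}
\left[\frac{(S^1_{ij}+S^2_{ij})^2}{\sinh^2(x_{ij}/2)}
-\frac{(S^1_{ij}-S^2_{ij})^2}{\cosh^2(x_{ij}/2)}\right].
\end{equation}
This model has since been extended to all $n$ and to other groups, and its
Liouville integrability and superintegrability have been established
\cite{FP,KLOZ,R}. Those works construct particular interactions. Here we leave
both $N$ and $V$ arbitrary and find the complete list.

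To write down the list, let $\Lambda\subset\mathbb C$ be a discrete subgroup and
$\ep:\Lambda\to\{\pm1\}$ a character. There are one, two or four characters,
according to the rank of $\Lambda$. For the trivial character put $w_\one=\wp$,
the Weierstrass function of $\Lambda$. The functions $w_\ep$ are
\begin{equation}\label{w}
\begin{array}{lll}
\Lambda=\{0\}: & w_\one=1/x^2, & \\[1mm]
\Lambda=(i\pi/\nu)\mathbb Z: & w_\one=\nu^2/\sinh^2\nu x+\nu^2/3,\quad &
w_\ep=\nu^2\cosh\nu x/\sinh^2\nu x,\\[1mm]
\Lambda\ \mbox{a lattice}:\quad & w_\one=\wp(x), & w_\ep=-(\sigma_\ep/\sigma)'.
\end{array}
\end{equation}
Here $\sigma_\ep/\sigma=\sqrt{\wp-e_\ep}$ is the one of the three classical
square roots that is multiplied by $\ep(\lambda)$ under a shift by
$\lambda\in\Lambda$. Each $w_\ep$ is even, has poles only on $\Lambda$, and
satisfies
\begin{equation}\label{wprop}
w_\ep(x+\lambda)=\ep(\lambda)w_\ep(x)\,,\qquad w_\ep(x)=x^{-2}+O(1)\,.
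\end{equation}
The first two lines of (\ref{w}) are limits of the third.

We call $V$ {\it standard} if
\begin{equation}\label{std}
V_{ab}(x)=\tfrac12\,w_{\ep_a\ep_b}(x)+C_{ab}\,,\qquad
C_{ab}=0\quad\mbox{whenever}\quad\ep_a\ne\ep_b\,.
\end{equation}
Here $C$ is a constant symmetric matrix, each $\ep_a$ is a character of one and
the same $\Lambda$ or the zero function, and $w_0=0$.

An {\it integral} is a function that commutes with $H$ and is polynomial in $p$
and $S$, with coefficients smooth wherever the $x_i$ are distinct and
sufficiently close together. Its value at $S=0$ is its {\it free part}. We call
$V$ {\it tame} if it is elliptic (doubly periodic), or if it continues
analytically along some ray from the origin and tends there to a finite limit,
with all derivatives tending to zero. Every standard $V$ is tame.

\begin{theorem}\label{main}
For every $n\ge3$ and $N\ge1$ the following are equivalent.
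\begin{itemize}
\item[(a)] $H$ has an integral with free part $\sum p_i^3$.
\item[(b)] $H$ has $n$ commuting integrals with free parts $\sum p_i^k$,
$k=1,\dots,n$.
\item[(c)] $V$ is standard.
\end{itemize}
If $V$ is tame, they are also equivalent to the following.
\begin{itemize}
\item[(d)] $H$ has an integral, of any degree, whose free part is a polynomial
$P(p)$ functionally independent of $\sum p_i$ and $\sum p_i^2$.
\end{itemize}
\end{theorem}

Thus the particles feel the spins only through the sums $\sum_{\ep_a=\ep}S^a$,
and there are at most four of these. Rank zero gives the rational one-spin model.
Rank one gives (\ref{H2}), up to the scale $\nu$ and Casimir functions. Rank two
gives the four-spin model (\ref{H4}) below. The factor $\frac12$ in (\ref{std})
is part of the conclusion: it cannot be changed by rescaling the spins, since
that would change (\ref{PB}).

In Section~\ref{s2} we derive two conditions on $V$ from the motion of three
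particles with small spins. In Section~\ref{s3} we solve them, which proves that
(a), or (d) for tame $V$, implies (c). Section~\ref{s4} proves that (c) implies
(b). The implications from (b) to (a) and from (a) to (d) are obvious.

\section{Three-particle motion with small spins}\label{s2}

\subsection{Restriction to an invariant submanifold}

Let $I$ be an integral as in (d); this includes the case (a). We may assume that
$P$ is symmetric. Indeed, the elementary symmetric functions of the $n!$ images
of $I$ under permutations of the particles are integrals. Since $P$ is algebraic
over their free parts, one of these is independent of $\sum p_i$ and
$\sum p_i^2$. Averaging over the symmetries $S_{ij}\mapsto\tau_i\tau_jS_{ij}$,
$\tau_i=\pm1$, we may also assume that $I$ has no term linear in $S$.

The spins evolve according to
\begin{equation}\label{eom}
\dot S^a_{ij}=\sum_{k\ne i,j}\sum_b\left[V_{ab}(x_{ik})S^b_{ik}S^a_{kj}
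-V_{ab}(x_{kj})S^a_{ik}S^b_{kj}\right].
\end{equation}
Hence the submanifold on which $S_{ij}=0$ unless $i,j\le3$ is invariant, and the
particles $4,\dots,n$ are free on it. We work on this submanifold and put
\[
s_1=S_{32}\in\mathbb R^N,\qquad u_1=x_2-x_3\,,\qquad k_1=p_2-p_3\,,
\]
with cyclic permutations of $1,2,3$. Then $\{s_1^a,s_2^a\}=s_3^a$ and
\[
H=H_0+H_2\,,\qquad H_0=\tfrac12\sum_{i=1}^n p_i^2\,,\qquad
H_2=\tfrac12\sum_{i=1}^3\langle s_i,V(u_i)s_i\rangle\,,
\]
where $\langle\,,\rangle$ is the standard bilinear form. With $\circ$ denoting
the componentwise product, the equations of motion are
\begin{equation}\label{eom3}
\dot s_3=V(u_1)s_1\circ s_2-s_1\circ V(u_2)s_2\,,\qquad
\dot p_3=\tfrac12\langle s_1,V'(u_1)s_1\rangle
-\tfrac12\langle s_2,V'(u_2)s_2\rangle\,,
\end{equation}
and their cyclic images. For matrix functions $A,B$ we abbreviate
\[
A_1B_2=B_2A_1=\sum_a\,(A(u_1)s_1)^a\,(B(u_2)s_2)^a\,s_3^a\,,
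\]
and similarly for the other pairs of indices. The symbol $\cyc$ denotes the sum
over cyclic permutations.

Write $(\,,)$ for the canonical part of the Poisson bracket and $[\,,]$ for the
spin part. The operator of free motion $D=\sum p_i\,\pa/\pa x_i$ is a derivation
of both, and
\[
\dot f=Df+(f,H_2)+[f,H_2]\,.
\]
The three terms raise the degree in $s$ by $0$, $2$ and $1$.

\subsection{Two properties of constant-coefficient operators}

Use $u=u_1$ and $v=u_2$ as relative coordinates. On functions of these, the
operators $\pa_i=\pa/\pa x_i$ are
\[
\pa_1=-\pa_v\,,\qquad \pa_2=\pa_u\,,\qquad \pa_3=\pa_v-\pa_u\,.
\]
Thus $\pa_i$ differentiates along the lines $u_i=\mbox{const}$. The symbol $F$
will denote a nonzero homogeneous polynomial in $\pa_u,\pa_v$ with constant
coefficients, not always the same one.

We write $h\equiv0$ if $q(p)\,h=DG$ on some open set of positions, where $q$ is a
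nonzero polynomial and $G$ is polynomial in $p,s$ with smooth coefficients. If
$h$ is a homogeneous polynomial in $k_1,k_2,k_3$ with coefficients depending on
$u,v,s$, let $\hat h$ be the result of replacing each $k_i$ by $\pa_i$, acting on
the coefficients. The first lemma is a form of the Saint-Venant compatibility
condition.

\begin{lemma}\label{L1}
(i) If $h\equiv0$, then $F\hat h=0$ for some $F$. If $q=k_1k_2k_3$, one can take
$F=\pa_1\pa_2\pa_3$.
(ii) If $\hat h=0$, then $h\equiv0$.
\end{lemma}

\noindent{\it Proof.}
(i) Passing to a homogeneous component, we may take $q$ homogeneous. Complete
$u,v$ to linear coordinates $(u,v,\rho)$, so that
$D=k_1\pa_u+k_2\pa_v+\dot\rho\cdot\pa_\rho$. For a constant vector $\gamma$
substitute
\[
k_1\to-\pa_v-\gamma\cdot\pa_\rho\,,\qquad k_2\to\pa_u\,,\qquad
\dot\rho\to\gamma\,\pa_u\,.
\]
This turns $DG$ into zero and $qh$ into $q(-\pa_v,\pa_u,\gamma\pa_u)\hat h$. The
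last operator is nonzero for generic $\gamma$.

(ii) Write $h=\sum_j k_1^jk_2^{m-j}\,\pa_u^mG_j$. For functions $G$ of $u,v,s$ we
have $k_1\pa_uG\equiv-k_2\pa_vG$. Hence $h\equiv k_2^mE$, where
$E=\sum_j(-\pa_v)^j\pa_u^{m-j}G_j$. Since $\pa_u^mE=\hat h=0$, the function $E$
is polynomial in $u$. Finally
$k_2u^ja'(v)\equiv-jk_1u^{j-1}a(v)$, so $E\equiv0$ by induction on the degree.
\hfill$\square$

\begin{lemma}\label{L2}
Let $\Theta(u,v)$ be meromorphic and $F\Theta=0$. Then the coefficients of the
polar part of $\Theta$ along any line $u_i=\lambda$ are polynomials on that line.
\end{lemma}

\noindent{\it Proof.}
Take $i=1$ and write $F=F_1\pa_v^j$, where $F_1$ has degree $d$ and contains the
term $\pa_u^d$. The operator $F_1$ raises the order of a pole on the line by
exactly $d$. Hence $\pa_v^j\Theta$ has no pole there. \hfill$\square$

\subsection{Condition of third order in the spins}

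Put $\bar p_i=p_i-\frac13(p_1+p_2+p_3)$ and $\Pi=\bar p_1\bar p_2\bar p_3$. Being
symmetric, $P$ can be written as
\[
P=\mathcal P(\Pi,H_0,p_1+p_2+p_3,p_4,\dots,p_n)
\]
with a polynomial $\mathcal P$. The derivative $Q=\pa\mathcal P/\pa\Pi$ is
nonzero. Otherwise the minor with columns $1,2,3$ of the Jacobian matrix of
$\sum p_i,H_0,P$ would vanish, and by symmetry so would all its $3\times3$
minors. In the case (a) we have $Q=3$.

Let $G(x)$ differ from $V(x)$ by a constant symmetric matrix, and let $T(u,v;s)$
be cubic in $s$. Consider
\begin{equation}\label{K}
K=\Pi-\tfrac12\sum_{i=1}^3\bar p_i\langle s_i,G(u_i)s_i\rangle+T\,.
\end{equation}
By (\ref{eom3}) the terms of $\dot K$ quadratic in $s$ cancel, and
\begin{equation}\label{Kdot}
\dot K=DT-\cyc\bar p_1G_1(V_2-V_3)+R\,,\qquad
R=-\tfrac12\sum_{i=1}^3\dot p_i\langle s_i,G(u_i)s_i\rangle+[T,H_2]\,.
\end{equation}
The function $R$ is quartic in $s$ and does not depend on $p$. The difference
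\[
J=I-\mathcal P(K,H,p_1+p_2+p_3,p_4,\dots,p_n)=J_2+J_3+\cdots
\]
begins with terms of degree two in $s$. To the lowest order in $s$ it satisfies
$\dot J=-Q\dot K$.

Take first $G=V$ and $T=0$. The cubic part of $\dot K$ is then $-\Omega$, where
\[
\Omega=\cyc k_3V_1V_2\,.
\]
Therefore $DJ_2=0$ and $DJ_3+[J_2,H_2]=Q\Omega$. Let $Z'=V$ and
\[
\chi=\tfrac12\sum_{i=1}^3k_i^{-1}\langle s_i,Z(u_i)s_i\rangle\,,\qquad
D\chi=H_2\,.
\]
Then $Q\Omega=D(J_3+[J_2,\chi])$, and Lemma~\ref{L1} gives
\begin{equation}\label{FPhi}
F\Phi=0\,,\qquad \Phi=\hat\Omega=\cyc\pa_3(V_1V_2)\,.
\end{equation}
In the case (a) the only denominator is $k_1k_2k_3$, and we obtain
\begin{equation}\label{star}
\pa_1\pa_2\pa_3\Phi=0\,.
\end{equation}

\subsection{Integrals of arbitrary degree}

We now show that for tame $V$ equation (\ref{FPhi}) implies (\ref{star}),
whatever $F$ is. This is the only place where tameness is used. Put
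\[
\Theta=\pa_1\pa_2\pa_3\Phi=-\cyc\pa_3^2(V_1'V_2')\,.
\]
The polar coefficients of $\Phi$ along a line $u_i=\lambda$ are linear
combinations of shifted entries of $V$ and their derivatives. By Lemma~\ref{L2}
they are polynomials. They are also periodic, or bounded along a ray, so they are
constant. Hence $\pa_i\Phi$, and with it $\Theta$, has no pole on this line.

If $V$ is elliptic, $\Theta$ is therefore entire and periodic in $u$ and $v$, and
so is constant. As a derivative of a periodic meromorphic function, it vanishes.

In the other case, rotate the variable so that the ray is real. Then $\Theta$ is
analytic on $\mathbb R^2$. At infinity at least two of the $|u_i|$ are large, so
$\Theta$ and all its derivatives tend to zero outside the strips $|u_i|\le1$.
Inside such a strip the same holds for $u_i^m\Theta$, with $m$ large and fixed,
and hence for $\Theta$ by Taylor's formula.

Now decompose $F$ into linear factors. A function annihilated by one factor is
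either constant along parallel lines or holomorphic in a suitable complex
coordinate. If it tends to zero at infinity, it vanishes. Removing the factors
from $F\Theta=0$ one at a time, we get $\Theta=0$.

\subsection{Condition of fourth order in the spins}

\begin{lemma}\label{L3}
Suppose that (\ref{star}) holds and that $G,T$ are chosen so that $\dot K=R$.
Then $FR=0$ for some $F$.
\end{lemma}

\noindent{\it Proof.}
The function
\[
h=k_1k_2k_3[\chi,D\chi]=\cyc k_3\,(k_2Z_1V_2-k_1V_1Z_2)
\]
has $\hat h=2\Phi$. By (\ref{star}) and Lemma~\ref{L1}(ii), applied to
$k_1k_2k_3h$, we have $[\chi,D\chi]=D\psi$ with $\psi$ rational in $p$.

The orders two, three and four of the equation for $\dot J$ are now
\[
DJ_2=0\,,\qquad D(J_3+[J_2,\chi])=0\,,\qquad
DJ_4+(J_2,D\chi)+[J_3,D\chi]=-QR\,.
\]
The first two give $(J_2,D\chi)\equiv0$ and
$[J_3,D\chi]\equiv-[[J_2,\chi],D\chi]$. By the Jacobi identity,
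\[
2\,[[J_2,\chi],D\chi]=D[[J_2,\chi],\chi]+[J_2,[\chi,D\chi]]
=D\bigl([[J_2,\chi],\chi]+[J_2,\psi]\bigr)\,.
\]
Thus $R\equiv0$, and Lemma~\ref{L1}(i) applies. \hfill$\square$

\section{Reduction to the standard potentials}\label{s3}

The coefficient of $s_1^as_2^bs_3^c$ in $\Phi$ is
\begin{equation}\label{Phiabc}
\Phi_{abc}=V_{ac}(u)V_{bc}'(v)-V_{ac}'(u)V_{bc}(v)
-\pa_v\bigl[V_{ab}(v)V_{ac}(u+v)\bigr]+\pa_u\bigl[V_{ab}(u)V_{bc}(u+v)\bigr].
\end{equation}
By (\ref{star}), the function $\pa_u\pa_v\Phi_{aac}$ depends only on $u+v$. It is
also antisymmetric in $u,v$. Hence
\begin{equation}\label{aac}
\pa_u\pa_v\Phi_{aac}=0\,.
\end{equation}

\subsection{Diagonal entries}

The function $\Phi_{aaa}$ is totally antisymmetric in $u_1,u_2,u_3$. So
(\ref{aac}) gives $\pa_i\pa_j\Phi_{aaa}=0$ for all $i\ne j$. Thus $\Phi_{aaa}$ is
affine, and by antisymmetry it is zero.

This is the functional equation of the spinless theory \cite{PS,BP}, and we
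recall its solution. Let $f=V_{aa}$. If $f$ is regular at the origin, setting
$v=0$ gives $f'\,(f-f(0))=0$, so $f$ is constant. If $f\sim\alpha v^{-m}$, the
coefficient of $v^{-m}$ is $\alpha(m-2)f'(u)$, so $m=2$. The equation is unchanged
when a constant is added to $f$, so let $f=\alpha v^{-2}+O(v^2)$. The coefficient
of $v^0$ then gives $\alpha f'''=12ff'$, the Weierstrass equation.

Therefore either $V_{aa}$ is constant, or $V_{aa}=\alpha_a\wp+\mbox{const}$ with
$\alpha_a\ne0$, where $\wp$ belongs to some discrete subgroup $\Lambda_a$. In the
second case we call the index $a$ {\it active}.

\subsection{Off-diagonal entries}

If $a$ is not active, (\ref{aac}) says that the odd function $V_{ac}'$ has a
constant logarithmic derivative or vanishes. So it vanishes. In particular,
active indices exist.

Let $a$ be active and suppose that $y=V_{ac}'/\alpha_a$ is not zero. With
$f=\wp+\mbox{const}$, equation (\ref{aac}) reads
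\begin{equation}\label{E}
y(u)y'(v)-y'(u)y(v)=\pa_v^2\bigl[f(v)y(u+v)\bigr]-\pa_u^2\bigl[f(u)y(u+v)\bigr].
\end{equation}
We claim that $y=w_\ep'$ for a character $\ep$ of $\Lambda=\Lambda_a$.

{\it Continuation.} The right-hand side of (\ref{E}) is a linear combination of
$y,y',y''$ at the point $u+v$. For fixed generic $u+v$ the three coefficients are
linearly independent functions of $v$, since they have poles of orders $4,3,2$ at
$v=0$. Apply $\pa_u-\pa_v$ to (\ref{E}) zero, one and two times and use Cramer's
rule. This expresses $y(u+v)$ meromorphically through $y$ and its derivatives at
$u$ and $v$. So the radius of the disc in which $y$ is meromorphic can be
doubled, and $y$ is meromorphic on $\mathbb C$.

{\it Poles.} For generic $u$, the right-hand side is regular at
$v\notin\Lambda$, so $y$ has poles only on $\Lambda$. Near
$v=\lambda\in\Lambda$ it behaves as $6y(u+\lambda)(v-\lambda)^{-4}$. Comparison
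with the left-hand side gives $y(u+\lambda)=\ep(\lambda)y(u)$ with a constant
$\ep(\lambda)$, and $y=-2v^{-3}+O(v)$ at the origin. There is no $1/v$ term
because $y$ is a derivative. The function $\ep$ is multiplicative, and it is even
because $y$ is odd. Hence $\ep=\pm1$.

{\it Rank two.} The difference $y-w_\ep'$ is entire, elliptic and odd. So it is
zero.

{\it Rank zero or one.} After rescaling, take $f=1/u^2$ or $f=1/\sinh^2u$. The
coefficient of $v^0$ in (\ref{E}) gives
\[
y''''=12(\wp y)''+\mu y
\]
with a constant $\mu$. The coefficients of this equation tend to constants as
${\rm Re}\,u\to+\infty$. Hence a subsequence of the functions
$y(m+v)/\sum_{j=0}^3|y^{(j)}(m)|$, $m\to+\infty$, converges locally uniformly to
a nonzero solution $Y(v)$ of the limiting equation. By (\ref{E}) it also
satisfies
\[
y(u)Y'(v)-y'(u)Y(v)=-\pa_u^2\bigl[f(u)Y(u+v)\bigr].
\]
The common solutions $Y$ of these two equations form a nonzero
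finite-dimensional space invariant under translations. It therefore contains an
exponential $e^{\kappa v}$, and we get $y'-\kappa y=(fe^{\kappa u})''$.
Separating even and odd parts and integrating, we find
\[
y=(f\cosh\kappa u)'\,,\qquad
(f\sinh\kappa u)'+\kappa f\cosh\kappa u=\mbox{const}\,.
\]
If $\kappa=0$, then $y=f'$. Otherwise, multiplying the second relation by
$\sinh\kappa u$ and integrating gives
\[
f\sinh^2\kappa u=c_1\cosh\kappa u+c_2\,.
\]
So $f$ has the period $2\pi i/\kappa$, and its poles lie in
$(i\pi/\kappa)\mathbb Z$. This excludes $f=1/u^2$, and for $f=1/\sinh^2u$ it
leaves $\kappa=\pm1,\pm2$. The values $\pm2$ give $y=f'$, and the values $\pm1$
give $y=(\cosh u/\sinh^2u)'$. The claim is proved.

We conclude that a nonconstant entry has the form
$V_{ac}=\alpha_aw_{\ep_{ac}}+\mbox{const}$. Exchanging $a$ and $c$ shows that $c$
is then active, with $\alpha_c=\alpha_a$ and $\Lambda_c=\Lambda_a$.

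\subsection{Clusters of spins}

Let $r_{ab}(\lambda)$ be the coefficient of $(x-\lambda)^{-2}$ in $V_{ab}(x)$.
Suppose that $V_{ab}$ and $V_{ac}$ are not constant, and let
$\lambda\in\Lambda_a$. The coefficient of $(v-\lambda)^{-3}$ in (\ref{Phiabc}) is
\[
2\bigl[r_{ab}(\lambda)V_{ac}(u+\lambda)-r_{bc}(\lambda)V_{ac}(u)\bigr].
\]
By Lemma~\ref{L2} it is a polynomial, while $V_{ac}$ has a pole. Hence
$r_{bc}(\lambda)=\alpha_a\ep_{ab}(\lambda)\ep_{ac}(\lambda)$. So $V_{bc}$ is not
constant, and $\ep_{bc}=\ep_{ab}\ep_{ac}$.

The active indices therefore split into {\it clusters}, each with its own
$\alpha$ and $\Lambda$. Fix an index $a$ in each cluster and put
$\ep_b=\ep_{ab}$ for the members $b$ of that cluster. Then $V=V^0+C$, where $C$
is a constant symmetric matrix and
\begin{equation}\label{V0}
V^0_{bc}=\begin{cases}\alpha_b\,w_{\ep_b\ep_c}&\mbox{if $b,c$ lie in one cluster},\\
0&\mbox{otherwise}.\end{cases}
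\end{equation}

Let $\Omega^0$ and $\Phi^0$ be the functions $\Omega$ and $\Phi$ built from
$V^0$. We shall need the identity $\Phi^0=0$. Only indices from one cluster
contribute to (\ref{Phiabc}). Put $w=w_{\ep_a\ep_c}(u)$. By (\ref{wprop}), the
polar part of $\Phi^0_{abc}$ at $v=\lambda+t$ is a multiple of
\[
-\frac{2w}{t^3}-\frac{w'}{t^2}-\pa_t\Bigl(\frac{w}{t^2}+\frac{w'}{t}\Bigr)=0\,.
\]
By cyclic symmetry $\Phi^0$ has no poles at all. For a lattice it is periodic,
hence constant, and it is odd, hence zero. The other ranks follow by passing to
the limit.

\subsection{Determination of the constants}

It remains to show that there is a single cluster, that $\alpha=\frac12$, and
that $C$ is as in (\ref{std}). For this we use the condition of fourth order.

Since $\Phi^0=0$, the form $\cyc V^0_1V^0_2\,du_3$ is closed. Let $T^0$ be a
primitive, so that $DT^0=\Omega^0$. The matrix $V^0$ has no residues, so it has a
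meromorphic primitive $Z^0$. The relation
$\pa_uT^0=V^0_2V^0_3-V^0_1V^0_2$ shows that $T^0+Z^0_1V^0_2$ is regular at generic
points of each line $u_1=\lambda$, and cyclically for the other lines. In
particular $T^0$ is single-valued and meromorphic.

Choose $G=V^0-2C$ in (\ref{K}). Using $\bar p_1+\bar p_2+\bar p_3=0$, we find
\[
\cyc\bar p_1G_1(V_2-V_3)=\Omega^0+\cyc k_1\bigl[V^0_1(C_2+C_3)-2C_2C_3\bigr].
\]
Hence $\dot K=R$ for
\[
T=T^0+\cyc\bigl[Z^0_1(C_2+C_3)-2u_1C_2C_3\bigr].
\]
This $T=T(s_1,s_2,s_3)$ is trilinear. Near a generic point of $u_1=\lambda$, and
cyclically,
\begin{equation}\label{Tpole}
T=Z^0_1\,(C_2+C_3-V^0_2)+\mbox{regular terms}.
\end{equation}
At $s_3=0$, formulas (\ref{eom3}) and (\ref{Kdot}) give
\begin{equation}\label{R}
R=\tfrac14\langle s_1,V'(u)s_1\rangle\langle s_2,G(v)s_2\rangle
-\tfrac14\langle s_1,G(u)s_1\rangle\langle s_2,V'(v)s_2\rangle
+T(s_1,s_2,\dot s_3)\,.
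\end{equation}
By Lemmas~\ref{L2} and \ref{L3}, all polar coefficients of this function are
polynomials. We examine two of them.

{\it The line $u_1=0$.} Let $a,b$ be active, and take for $s_1,s_2$ the basis
vectors $e_a,e_b$. Then $\dot s_3=V_{ab}(u)e_b-V_{ab}(v)e_a$. Put $r=r_{ab}(0)$.
By (\ref{Tpole}), the residue of $T(e_a,e_b,e_b)$ at $u=0$ is $r\,G_{bb}(v)$. So
the coefficient of $u^{-3}$ in (\ref{R}) is
\[
\bigl(r^2-\tfrac12\alpha_a\bigr)\,G_{bb}(v)\,.
\]
Since $G_{bb}$ has a pole, $r^2=\alpha_a/2$. In particular $r\ne0$, so any two
active indices lie in the same cluster. Then $r=\alpha_a$, and so
$\alpha_a=\frac12$.

{\it The lines $u_3=\lambda$.} Put $\ep_a=0$ for inactive $a$. For
$\lambda\in\Lambda$, let $e$ be the vector with components $\ep_a(\lambda)$, and
let $\mathcal E=\diag e$. Near $u_3=\lambda$ we have
$Z^0(u_3)\sim-\frac12ee^T/(u_3-\lambda)$. Only the last term of (\ref{R}) is
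singular on this line. By (\ref{Tpole}) its residue is
\[
\tfrac12\,\langle e,\dot s_3\rangle\,
\bigl\langle s_1,(V^0(u)\mathcal E-C\mathcal E-\mathcal EC)s_2\bigr\rangle .
\]
On the line we have $v=-u-\lambda$, so
$\mathcal EV^0(v)=V^0(u)\mathcal E$ by (\ref{wprop}). Consequently
\[
\langle e,\dot s_3\rangle
=\bigl\langle s_1,(V(u)\mathcal E-\mathcal EV(v))s_2\bigr\rangle
=\bigl\langle s_1,(C\mathcal E-\mathcal EC)s_2\bigr\rangle .
\]
The matrix $V^0(u)\mathcal E$ has a pole at $u=0$. The residue can therefore be
polynomial in $u$ for all $s_1,s_2$ only if $C\mathcal E=\mathcal EC$. This holds
for every $\lambda\in\Lambda$, so $C_{ab}=0$ whenever $\ep_a\ne\ep_b$. We have
proved that $V$ is standard.

\section{Integrability of the standard models}\label{s4}

\subsection{Lax pair for the four-spin model}

Let $\Lambda$ be a lattice. Take one spin $S^\ep$ for each of the four
characters, with $V_{\ep\delta}=\frac12w_{\ep\delta}$, where $\ep\delta$ in the
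index of $w$ is the product of characters. The half-argument formula
$\sum_\ep\ep(\lambda)w_\ep(x)=\wp\bigl((x+\lambda)/2\bigr)$ puts the Hamiltonian
in a form parallel to (\ref{H2}):
\begin{equation}\label{H4}
H=\frac12\sum_ip_i^2+\frac1{16}\sum_{i<j}\ \sum_{\lambda\in\Lambda/2\Lambda}
\Bigl(\sum_\ep\ep(\lambda)S^\ep_{ij}\Bigr)^2
\wp\Bigl(\frac{x_{ij}+\lambda}{2}\Bigr).
\end{equation}
Put $\sigma_\one=\sigma$. Let $\omega_\ep$ be the half-period at which
$\sigma_\ep$ vanishes, and let $\eta_\ep=\zeta(\omega_\ep)$, with
$\omega_\one=\eta_\one=0$. Define
\[
\varphi_\ep(x,z)=\frac{\sigma_\ep(x+z)}{\sigma(x)\sigma_\ep(z)}
=e^{\eta_\ep x}\frac{\sigma(x+z-\omega_\ep)}{\sigma(x)\sigma(z-\omega_\ep)}\,.
\]
These functions satisfy $\varphi_\ep(-x,-z)=-\varphi_\ep(x,z)$ and
$\varphi_\ep(x,z+\omega_\delta)=e^{\eta_\delta x}\varphi_{\ep\delta}(x,z)$. With
a prime denoting the derivative in the first argument, we have
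\begin{align}
&\varphi_\ep(x,z)\varphi'_\delta(y,z)-\varphi'_\ep(x,z)\varphi_\delta(y,z)
=w_{\ep\delta}(x)\varphi_\delta(x+y,z)-w_{\ep\delta}(y)\varphi_\ep(x+y,z)\,,
\label{id1}\\
&\varphi_\ep(x,z)\varphi_\delta(x,-z)+\varphi_\delta(x,z)\varphi_\ep(x,-z)
=\begin{cases}2w_{\ep\delta}(x),&\ep\ne\delta,\\
2\wp(x)-2\wp(z-\omega_\ep),&\ep=\delta.\end{cases}\label{id2}
\end{align}

To check these identities, shift $z$ so that $\ep=\one$, and use
$\varphi_\one=1/z+\zeta(x)+O(z)$ and
$\varphi'_\delta(y,0)=-w_\delta(y)$ for $\delta\ne\one$. The two sides of
(\ref{id1}) have the same multipliers in $z$ and the same residues at their
simple poles, so they agree. For $\ep\ne\delta$, the left-hand side of
(\ref{id2}) is an even elliptic function of $z$ with at most simple poles at
half-periods. It is therefore constant, and its value at $z=0$ is
$-2(\sigma_\delta/\sigma)'$. For $\ep=\delta$, (\ref{id2}) is the classical
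expression for $\wp(x)-\wp(z)$ through $\sigma$.

Define $n\times n$ matrices by $L_{ii}=p_i$, $M_{ii}=0$ and, for $i\ne j$,
\begin{equation}\label{Lax}
L_{ij}=\tfrac12\sum_\ep S^\ep_{ij}\varphi_\ep(x_{ij},z)\,,\qquad
M_{ij}=\tfrac12\sum_\ep S^\ep_{ij}\varphi'_\ep(x_{ij},z)\,.
\end{equation}
Then
\[
\dot L=[L,M]\,,
\]
where the bracket now denotes the matrix commutator. By (\ref{id1}), the
off-diagonal part of this equation follows from (\ref{eom}) and $\dot x_i=p_i$.
By (\ref{id2}), its diagonal part is the equation for $\dot p_i$. The same
identity gives
\[
\tfrac12\tr L^2=H-\tfrac14\sum_\ep\wp(z-\omega_\ep)\sum_{i<j}(S^\ep_{ij})^2 .
\]
The functions $\tr L^k(z)$ are thus integrals, with free parts $\sum p_i^k$.

\subsection{Involution from a discrete symmetry}

We use the following result on the elliptic Gaudin-Calogero system \cite{N,ER}.
Let the matrices $E^a\in gl(n)$ have independent brackets
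$\{E^a_{ij},E^a_{kl}\}=\delta_{jk}E^a_{il}-\delta_{il}E^a_{kj}$, let $z_a$ be
distinct points of $\mathbb C/\Lambda$, and put
\[
\mathcal L_{ii}=p_i+\sum_aE^a_{ii}\,\zeta(z-z_a)\,,\qquad
\mathcal L_{ij}=\sum_aE^a_{ij}\,
\frac{\sigma(x_{ij}+z-z_a)}{\sigma(x_{ij})\sigma(z-z_a)}\,.
\]
Then the brackets of the functions $\tr\mathcal L^k(z)$, for all $k$ and $z$,
vanish on the surface where $\sum_aE^a_{ii}=0$ for every $i$.

Take the four points $\omega_\ep$ and make the canonical substitution
\[
E^\ep_{ij}\to e^{\eta_\ep x_{ij}}E^\ep_{ij}\,,\qquad
p_i\to p_i+\sum_\ep\eta_\ep E^\ep_{ii}\,.
\]
After it, $\mathcal L_{ij}=\sum E^\ep_{ij}\varphi_\ep(x_{ij},z)$ and
$\mathcal L_{ii}=p_i+\sum E^\ep_{ii}\,\sigma_\ep'(z)/\sigma_\ep(z)$. The Poisson
involution $E^\ep\mapsto-(E^\ep)^T$ now sends $\mathcal L(z)$ to
$\mathcal L(-z)^T$. So the functions
$\tr\mathcal L^k(z)+\tr\mathcal L^k(-z)$ are invariant.

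The fixed points lie on the constraint surface. At a fixed point, the
differential of an invariant function vanishes on symmetric variations of
$E^\ep$. The bracket of two such functions is therefore the bracket of their
restrictions, computed with the variables $S^\ep=E^\ep-(E^\ep)^T$. These
variables obey (\ref{PB}), and on the fixed set $\mathcal L=L$. Hence all the
functions $\tr L^k(z)$ commute.

\subsection{Liouville integrability}

Fix a generic $z_0$. Consider the $n$ integrals $\tr L^k(z_0)$, $1\le k\le n$,
together with the coefficients of $(z-\omega_\ep)^{-2m}$ in $\tr L^k(z)$ for
$2\le2m\le k\le n$.

The terms of lowest degree in $S$ of the first family are $\sum p_i^k$. The
residue of $L$ at $\omega_\ep$ is conjugate to $S^\ep/2$ by a diagonal matrix. So
the lowest terms of the second family are the coefficients of $t^{2m}$ in
$\tr(\diag p+tS^\ep/2)^k$. These are Manakov's integrals \cite{M}. For generic
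$p$ they form $\lfloor n^2/4\rfloor$ independent functions on $so(n)$
\cite{MF,Ra}.

Independence of the lowest terms implies independence of the integrals, as one
sees by scaling $S$ to zero. We have thus found $n+4\lfloor n^2/4\rfloor$
independent commuting integrals. This number is half the sum of the dimension
$2n^2$ and the corank $4\lfloor n/2\rfloor$ of the Poisson structure. The model
(\ref{H4}) is therefore Liouville integrable on generic products of four
coadjoint orbits.

\subsection{General standard potentials}

Setting some of the four spins to zero is a restriction to a Poisson
submanifold. Keep two spins and send one period to infinity, or keep one spin and
send both periods to infinity. The matrix (\ref{Lax}) has a limit at fixed
generic $z$. This gives commuting integrals with free parts $\sum p_i^k$ in ranks
one and zero as well.

For an arbitrary standard $V$, the total spins $\Sigma^\ep=\sum_{\ep_a=\ep}S^a$
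obey (\ref{PB}), and
\[
H=H_\Lambda(x,p,\Sigma)+\tfrac12\sum_{i<j}\sum_{a,b}C_{ab}S^a_{ij}S^b_{ij}\,,
\]
where $H_\Lambda$ is one of the models just treated. By (\ref{std}), the last
term is invariant under simultaneous conjugation of all the spins with a given
$\ep_a$. It therefore commutes with $x$, $p$ and every $\Sigma^\ep$, and the
integrals of $H_\Lambda$ are integrals of $H$. This proves (b) and completes the
proof of Theorem~\ref{main}.

\section{Concluding Remarks}

We have found all interactions of the form (\ref{H}) for which the symmetric
functions of the momenta extend to integrals. Among real potentials that decay on
the line together with their derivatives, only the rational one-spin model and
the model (\ref{H2}) with its one-spin reduction remain, up to a change of scale
and the replacement of spins by sums of spins. Three or four inequivalent spins
require an elliptic potential, and five are impossible. The proof used the
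equation $\{I,H\}=0$ only through the fourth order in $S$. So conservation to
this order already forces exact integrability.

For spinless particles the corresponding question is classical. The Weierstrass
function was characterized through functional equations in \cite{C,PS,BP} and
through commuting operators in \cite{OOS}. Integrals of arbitrary degree were
studied in \cite{K}, in the tradition of Poincar\'e's perturbation method, which
also underlies Section~\ref{s2}. The equation $\Phi_{aaa}=0$ belongs to that
theory. The mixed equations (\ref{Phiabc}) and the fourth-order condition are
specific to spins. They produce the characters, the bound on the number of spins
and the value of the coupling.

The sufficiency part of the theorem rests on known ideas. The matrix (\ref{Lax})
is a restriction of the Lax matrix of \cite{N,ER} to the fixed set of an
involution, and reductions by involutions appear in \cite{KM,Li}. Elliptic
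constructions by folding are announced in \cite{S} in connection with boundary
KZB equations. The $so(n)$ one-spin model is treated in \cite{BAB}, and elliptic
two-spin models of type $BC_n$ are built in \cite{DZ}. The new result is the
necessity part. We know of no earlier classification in which the number of spins
and the matrix $V(x)$ are left free.

The theorem has the following limits. It concerns integrals defined for all
values of the spins, and says nothing about isolated coadjoint orbits. The
requirement that the free part be independent of $x$ cannot be removed: for
$V=A/x^2$ with any constant symmetric matrix $A$, the function
$2H\sum x_i^2-(\sum x_ip_i)^2$ is an integral. Finally, tameness is not needed for
the equivalence of (a), (b) and (c), but we have not determined whether it can be
dropped in (d).

\end{document}
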